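\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newenvironment{announced}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textsc{Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

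\title{Polynomially many isospectral manifolds\\ with no common quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isospectral manifolds obtained by Sunada's method cover a common orbifold.
We construct families of $V^c$ isospectral closed manifolds of volume at most $V$
in which no two members do so. They can be taken real hyperbolic of dimension three
or of any even dimension, quaternionic hyperbolic, or of higher rank. In dimensions two
and three this shows that Linowitz's polynomial upper bound for Vign\'eras's method
is sharp up to the value of the exponent.
\end{abstract}

\section{Introduction}

Let $G$ be a connected noncompact simple Lie group with trivial centre and let $X$ be its
symmetric space. We say that $G$ has {\it type} $\Phi$ if its Lie algebra is either the
complex simple Lie algebra with root system $\Phi$ or a real form of that algebra.
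Two cocompact lattices $\Gamma,\Gamma'$ of $G$ are {\it representation equivalent} if
$L^2(\Gamma\backslash G)$ and $L^2(\Gamma'\backslash G)$ are isomorphic unitary
representations of $G$. In that case $\Gamma\backslash X$ and $\Gamma'\backslash X$ have the same volume and
the same Laplace spectrum, on functions and on forms of each degree (see~\cite{dg}).

\begin{defin}
Let $I_G(V)$ be the supremum of the sizes of families of torsion-free, cocompact,
representation equivalent lattices $\Gamma_i\subset G$ with
$\vol(\Gamma_i\backslash X)\le V$, such that no two of the manifolds
$\Gamma_i\backslash X$ are Riemannian coverings of a common orbifold.
\end{defin}

The largest known isospectral families come from Sunada's method~\cite{sun}. Brooks,
Gornet and Gustafson~\cite{bgg} found $g^{c\log g}$ isospectral surfaces of genus $g$
for infinitely many $g$. McReynolds~\cite{mcr} obtained families of superpolynomial size
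for other groups, and so did Belolipetsky and Linowitz~\cite{bli} in higher rank, with the
help of class field towers. All members of such a family cover one orbifold,
so these results give no information on $I_G(V)$.

The other classical method is due to Vign\'eras~\cite{vig}. It applies to the hyperbolic
spaces $\HH^2$ and $\HH^3$ and to their products, and it uses the groups $\OO^1$ of elements of norm one in
nonconjugate maximal orders $\OO$ of a quaternion division algebra.

\begin{defin}
For $n=2,3$ let $J_n(V)$ be the largest number of pairwise nonisometric, isospectral
orbifolds $\OO^1\backslash\HH^n$ of volume at most $V$, where $\OO$ runs through the maximal
orders of a single quaternion division algebra.
\end{defin}

Linowitz showed that this method cannot produce superpolynomial families.

\begin{thm}[\cite{lin}]\label{linowitz}
For every $\epsilon>0$ and all sufficiently large $V$ we have
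\begin{equation}\label{upper}
J_n(V)\le V^{2+\epsilon}.
\end{equation}
\end{thm}

In the same paper he gave a polynomial bound for isospectral families of maximal arithmetic lattices
in these spaces. In the other direction, genus theory in real quadratic fields gives
\begin{equation}\label{old}
J_2(V)\ge V^{c/\log\log V},
\end{equation}
and we know of no better lower bound. The size of a Vign\'eras family is controlled by the
$2$-torsion in the narrow class group of the centre of the algebra. The conjecture that this torsion is
$D^{o(1)}$ in fields of fixed degree and discriminant $D$ (see~\cite{ptw}) therefore predicts families of size
$V^{o(1)}$ as long as the degree is bounded. This leaves the question whether
$J_n(V)$ is ever as large as a power of $V$.

A second question concerns other groups. Lubotzky, Samuels and Vishne~\cite{lsv} used
division algebras to construct isospectral manifolds of type $A_r$, $r\ge2$, which are not even
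commensurable. Linowitz and Voight~\cite{lv} listed the extension of Vign\'eras's method to
$\HH^n$, $n\ge4$, among the directions left open by their work.

We answer the first question, and we carry out the extension for all even $n$ and for
several other series of groups. Both follow from one statement.

\begin{announced}{Theorem~\ref{main} (short form)}
Let $G$ have type $A_1$, $B_r$, $C_r$ or $E_7$. There is a constant $c>0$ such that
\[
I_G(V)\ge V^c
\]
for all sufficiently large $V$. Moreover, $G$ has at least $V^c$ representation equivalent
maximal lattices of covolume at most $V$ with pairwise nonisometric quotients.
\end{announced}

The spaces covered include $\HH^3$, all $\HH^{2k}$, all quaternionic hyperbolic spaces and all
Siegel upper half-spaces. In type $A_1$ we obtain the following improvement of~(\ref{old}).

\begin{announced}{Corollary~\ref{low}}
There is a constant $c>0$ such that, for $n=2,3$, every $\epsilon>0$ and all sufficiently large $V$,
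\[
V^c\le J_n(V)\le V^{2+\epsilon}.
\]
\end{announced}

We do not determine the best exponent. The theorem also leaves out the remaining types,
in particular $\HH^n$ for odd $n\ge5$ and the complex hyperbolic spaces of complex dimension at least two.

The proof has two parts. Theorem~\ref{criterion} is a criterion for two adelically conjugate lattices
to be representation equivalent. For quaternion algebras, criteria of this kind follow from the
embedding theorem of Chinburg and Friedman~\cite{cf}, and there are adelic versions by Rajan~\cite{raj} and
by Bartel and Page~\cite{bp}. Their simplest form uses a finite place at which the group is compact, and
outside type $A$ there is no such place. Our criterion compares two compact real places instead.
It yields fewer than $2^{N}$ lattices over a field of degree $N$, so we need
fields whose degree is proportional to $\log V$. These are supplied by Proposition~\ref{fields}, which
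combines a class field tower in which $2$ splits completely with the theorem of Armitage and
Fr\"ohlich~\cite{af}. The use of towers to obtain lattices of small covolume over fields of large degree is due to
Belolipetsky and Lubotzky~\cite{blu}. Towers along which class ranks grow linearly with the
degree appear in the work of Hajir~\cite{haj}.

\section{Background on towers and arithmetic lattices}

For a number field $F$ we write $D_F$ for the absolute value of its discriminant, $\A$ for its adeles,
$\A_f$ for its finite adeles, and $\OO_\p$ for the valuation ring of the completion $F_\p$.
We put $\widehat\OO^{\,*}=\prod_\p\OO_\p^*$.

\subsection{Class field towers}

Let $d(\mathcal G)$ and $r(\mathcal G)$ be the minimal numbers of generators and of relations of a
pro-$2$ group $\mathcal G$. We need the following theorems of Shafarevich and of Golod and Shafarevich; see
\cite[\S3.9 and \S10.7]{nsw}.

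\begin{prop}\label{gs}
$(1)$ Let $T$ be a finite set of odd primes and let $\mathcal G_T$ be the Galois group of the maximal
totally real pro-$2$ extension of $\Q$ unramified outside $T$. Then $r(\mathcal G_T)\le d(\mathcal G_T)+1$.

\noindent
$(2)$ A nontrivial finite $2$-group $\mathcal G$ satisfies $r(\mathcal G)>d(\mathcal G)^2/4$.
\end{prop}

\subsection{Arithmetic lattices}\label{arith}

From now on $G$ has type $A_1$, $B_r$, $C_r$ or $E_7$. In these types the simply connected group has
centre $\mu_2$ and the Dynkin diagram has no symmetries.

Let $F$ be a number field with an archimedean place $v_0$, which is complex if $G$ is a complex group and
real otherwise. We assume that the set $\Omega$ of the other archimedean places is nonempty and consists of real
places.

\begin{prop}[\cite{pr}]\label{form}
Let $\rr$ be a prime of $F$. There is an absolutely simple adjoint $F$-group $\bG$ such that
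$G$ is the identity component of $\bG(F_{v_0})$, the group $\bG(F_v)$ is compact for all $v\in\Omega$, and $\bG$ is split at
every prime $\p\ne\rr$.
\end{prop}

Fix such a group. It is anisotropic over $F$, so $\bG(F)\backslash\bG(\A)$ is compact and every element of
$\bG(F)$ is semisimple. The groups $\bG(F_v)$ with $v\in\Omega$ are connected. Put
$G_\infty=G\times\prod_{v\in\Omega}\bG(F_v)$.

Let $\pi:\tG\to\bG$ be the simply connected cover. For every field $k\supset F$ the Galois cohomology sequence of $\pi$
gives a homomorphism
\[
\delta:\bG(k)\longrightarrow H^1(k,\mu_2)=k^*/k^{*2}
\]
with kernel $\pi(\tG(k))$. These maps induce $\delta:\bG(\A)\to\A^*/\A^{*2}$. In type $A_1$ the map $\delta$ is the
reduced norm, and in type $B_r$ it is the spinor norm. For a compact open subgroup $U\subset\bG(\A_f)$ put
\[
\Gamma(U)=\bG(F)\cap G_\infty U,\qquad
\Gamma^1(U)=\Gamma(U)\cap\ker\delta,\qquad
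C(U)=\A^*/F^*\A^{*2}\delta(U).
\]
The first two groups are regarded as cocompact lattices in $G$. The third is a finite elementary abelian $2$-group.
The next proposition is the usual consequence of strong approximation, of the vanishing of $H^1(F_\p,\tG)$ and
of the Hasse principle for $\tG$; see \cite[Chapters 6--8]{plr}.

\begin{prop}\label{strong}
$(1)$ The group $\tG(F)$ is dense in $\tG(\A_f)$.

\noindent
$(2)$ The map $\delta$ induces a bijection
$\bG(F)\backslash\bG(\A)/G_\infty U\to C(U)$. Every double coset meets $\bG(\A_f)$.
\end{prop}

Let $\BB_\p$ be the Bruhat--Tits building of $\bG$ over $F_\p$. It is a point if $\bG(F_\p)$ is compact.
For the following facts see~\cite{tits}.

\begin{prop}\label{building}
$(1)$ Every relatively compact subgroup of $\bG(F_\p)$ fixes a point of $\BB_\p$.

\noindent
$(2)$ The stabiliser in $\tG(F_\p)$ of a vertex of $\BB_\p$ fixes no other point.

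\noindent
$(3)$ If $\bG$ is split at $\p$, the stabiliser in $\bG(F_\p)$ of a hyperspecial vertex is the group of
$\OO_\p$-points of a Chevalley model. Its image under $\delta$ is $\OO_\p^*F_\p^{*2}/F_\p^{*2}$.
\end{prop}

Choose vertices $x_\p\in\BB_\p$, hyperspecial for all $\p\ne\rr$, such that the product $U=\prod U_\p$
of their stabilisers is open in $\bG(\A_f)$. We call such a $U$ {\it standard}.

\begin{prop}[\cite{pra}]\label{volume}
If $U$ is standard, then
\[
\vol(\Gamma^1(U)\backslash X)\le A^{[F:\Q]}\,D_F^{(\dim\bG)/2}\,(\mathrm N\rr)^{\dim\bG},
\]
where $A$ depends only on $X$.
\end{prop}

This is read off from Prasad's formula for an inner form of a split group. The local factor at $\rr$ is at most
$(\mathrm N\rr)^{\dim\bG}$. The product of the other local factors is at most $\prod_i\zeta_F(m_i+1)$, where the
$m_i\ge1$ are the exponents of $\bG$, and $\zeta_F(m_i+1)\le\zeta(2)^{[F:\Q]}$.

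Finally we recall the description of the commensurator; see~\cite{bor} and~\cite{mar}.

\begin{prop}\label{comm}
Let $g$ be an isometry of $X$ which commensurates $\Gamma(U)$. Then either $g\in\bG(F)$, or $v_0$ is complex,
complex conjugation at $v_0$ restricts to an automorphism $\sigma$ of $F$, and $g$ is a $\sigma$-semilinear automorphism of $\bG$.
In particular $\bG(F)$ has index at most $2$ in the commensurator.
\end{prop}

\section{General lower bounds for $I_G(V)$}

\subsection{A criterion for representation equivalence}

For $v\in\Omega$ let $c_v$ be the idele which equals $-1$ at $v$ and $1$ at all other places.
Let $C_0(U)$ be the subgroup of $C(U)$ generated by the classes of $c_vc_w$ with $v,w\in\Omega$.

\begin{lem}\label{torus}
Let $\bT$ be a maximal $F$-torus of $\bG$ and let $\chi$ be a character of $C(U)$. If $\chi\circ\delta$ is
trivial on $\bT(\A)$, then $\chi$ is trivial on $C_0(U)$.
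\end{lem}

\begin{pf}
We may assume that $\chi\ne1$. Let $F_\chi$ be the quadratic extension of $F$ attached to $\chi$ by class field theory.
Let $L$ be the minimal splitting field of $\bT$, so that $\gal(L/F)$ acts faithfully on the character lattice of $\bT$.

Suppose that a prime $\p$ splits completely in $L$. Then the torus $\pi^{-1}(\bT)$ is split over $F_\p$. Its first
cohomology vanishes by Hilbert's Theorem 90, and so $\delta(\bT(F_\p))=F_\p^*/F_\p^{*2}$. Hence $\chi$ is trivial on $F_\p^*$,
which means that $\p$ splits in $F_\chi$. By the Chebotarev density theorem, $F_\chi\subset L$.

Now let $v\in\Omega$. Since $\bT(F_v)$ is compact, every complex conjugation above $v$ acts on the character lattice as $-1$.
The action being faithful, the complex conjugations above all places of $\Omega$ are one and the same element of $\gal(L/F)$.
The sign $\chi(c_v)$ records whether this element acts trivially on $F_\chi$. It is therefore independent of $v\in\Omega$.
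\end{pf}

\begin{thm}\label{criterion}
Let $U\subset\bG(\A_f)$ be a compact open subgroup, and let $y\in\bG(\A_f)$ be such that the class of $\delta(y)$
lies in $C_0(U)$. Then $\Gamma(yUy^{-1})$ is representation equivalent to $\Gamma(U)$, and
$\Gamma^1(yUy^{-1})$ is representation equivalent to $\Gamma^1(U)$.
\end{thm}

\begin{pf}
Write $\Gamma_y=\Gamma(yUy^{-1})$ and $\Gamma^1_y=\Gamma^1(yUy^{-1})$. For a conjugacy class $\mathcal K$ of $\bG(F)$ and
$f\in C_c^\infty(G)$ put
\[
t_y(\mathcal K,f)=\int_{\Gamma_y\backslash G}\ \sum_{\gamma\in\mathcal K\cap\Gamma_y}f(x^{-1}\gamma x)\,dx .
\]
We first show that
\begin{equation}\label{classwise}
t_y(\mathcal K,f)=t_1(\mathcal K,f).
\end{equation}

Give $U$ and the groups $\bG(F_v)$, $v\in\Omega$, volume one. Define $\varphi$ on $\bG(\A)$ by
$\varphi(x)=f(x_{v_0})$ for $x\in G_\infty U$ and $\varphi(x)=0$ otherwise. Then
\[
k(x)=\sum_{\gamma\in\mathcal K}\varphi(x^{-1}\gamma x)
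\]
is a continuous function on $\bG(F)\backslash\bG(\A)$. For $c\in C(U)$ let $j(c)$ be the integral of $k$ over the fibre of
$\delta$ above $c$. By Proposition~\ref{strong}(2), the fibre above $\delta(y)$ is
$\Gamma_y\backslash(G_\infty\times yU)$. On this fibre only the elements $\gamma\in\Gamma_y$ contribute to $k$, and we get
$j(\delta(y))=t_y(\mathcal K,f)$.

It thus suffices to prove that $j$ is constant on the cosets of $C_0(U)$. Equivalently, we must show that
\[
\widehat{j}(\chi)=\int_{\bG(F)\backslash\bG(\A)}k(x)\,\chi(\delta(x))\,dx
\]
vanishes for every character $\chi$ of $C(U)$ which is nontrivial on $C_0(U)$.
Fix $\gamma\in\mathcal K$. Let $\bZ$ be the identity component of its centraliser in $\bG$, and let $e$ be the index of $\bZ(F)$ in the
centraliser of $\gamma$ in $\bG(F)$. Since $\gamma$ is semisimple, $\bZ$ is reductive and contains a maximal $F$-torus $\bT$ of $\bG$.
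The quotient $\bZ(F)\backslash\bZ(\A)$ is compact because $\bG$ is anisotropic. Unfolding gives
\[
\widehat{j}(\chi)=\frac1e
\left(\int_{\bZ(F)\backslash\bZ(\A)}\chi(\delta(z))\,dz\right)
\int_{\bZ(\A)\backslash\bG(\A)}\varphi(x^{-1}\gamma x)\,\chi(\delta(x))\,dx,
\]
where $x$ runs through a measurable set of coset representatives. By Lemma~\ref{torus} the character $\chi\circ\delta$ is nontrivial on
$\bT(\A)\subset\bZ(\A)$. So the first integral is zero, and (\ref{classwise}) follows.

The trace of $f$ on $L^2(\Gamma_y\backslash G)$ is $\sum_{\mathcal K}t_y(\mathcal K,f)$, a finite sum. The traces of all $f$ determine
the representation, so (\ref{classwise}) gives the first assertion. Similarly, the trace of $f$ on
$L^2(\Gamma^1_y\backslash G)$ is
\[
[\Gamma_y:\Gamma_y^1]\sum_{\mathcal K\subset\ker\delta}t_y(\mathcal K,f),
\]
and it remains to compare the indices. The lattices $\Gamma_y$ and $\Gamma_1$ have the same covolume, by (\ref{classwise}) with
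$\mathcal K=\{1\}$. The lattice $\Gamma_y^1$ is the image of $\tG(F)\cap\pi^{-1}(yUy^{-1})$. By
Proposition~\ref{strong}(1) its covolume is inversely proportional to the Haar measure of $\pi^{-1}(yUy^{-1})$ in
$\tG(\A_f)$, and this measure does not depend on $y$. Hence $[\Gamma_y:\Gamma_y^1]=[\Gamma_1:\Gamma_1^1]$.
\end{pf}

\subsection{Fields with many unramified sign characters}

To make use of Theorem~\ref{criterion} we need $C_0(U)$ to be large. So we look for fields with many quadratic extensions which are
unramified at all finite places and have independent behaviour at the real places.
The first step is a standard cutting argument (see for instance~\cite{hmr}).

\begin{lem}\label{tower}
There is a constant $P$ such that, for every power $m$ of $2$, there is a totally real field $K$ of degree $m$ with
$D_K\le P^m$ in which $2$ splits completely.
\end{lem}

\begin{pf}
Let $T=\{17,41,73,89,97,113\}$ and let $P$ be the product of these primes. They are all congruent to $1$ modulo $8$.
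The Frattini quotient of $\mathcal G_T$ is the Galois group of $\Q(\sqrt p:p\in T)$. Hence $d(\mathcal G_T)=6$, and $r(\mathcal G_T)\le7$
by Proposition~\ref{gs}(1). The prime $2$ splits completely in this multiquadratic field, so a Frobenius element at $2$ lies in the
Frattini subgroup of $\mathcal G_T$.

Let $\mathcal G$ be the quotient of $\mathcal G_T$ by the closed normal subgroup generated by this element. Then
$d(\mathcal G)=6$ and $r(\mathcal G)\le8<6^2/4$, so $\mathcal G$ is infinite by Proposition~\ref{gs}(2). It has an open subgroup of index $m$, and we
take for $K$ its fixed field. Only the primes of $T$ ramify in $K$, and they ramify tamely. Thus $D_K\le P^m$.
\end{pf}

Let $\Sel(K)\subset K^*/K^{*2}$ be the group of classes with even valuation at every prime. For $K$ totally real of degree $m$,
let $\sgn$ be the map from $K^*$, or from the ideles of $K$, to $\mathbb F_2^m$ which records the signs at the real places.
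The next lemma is a form of the theorem of Armitage and Fr\"ohlich~\cite{af}; see also~\cite{dv}.
We include its short proof.

\begin{lem}\label{signs}
If $K$ is totally real of degree $m$, then $W=\sgn(\Sel(K))$ has dimension at least $m/2$.
\end{lem}

\begin{pf}
It is enough to show that $W^\perp\subset W$ for the standard bilinear form on $\mathbb F_2^m$. In this proof the ideles are those of $K$.
Let $s\in W^\perp$, and consider the character $u\mapsto(-1)^{s\cdot\sgn(u)}$ of $(K\otimes\R)^*\times\widehat\OO^{\,*}$.
If an element $u$ of this group equals $az^2$ with $a\in K^*$ and $z\in\A^*$, then $a\in\Sel(K)$ and $\sgn(u)=\sgn(a)\in W$.
So the character is trivial on $u$. It therefore extends to a character of the finite group
$\A^*/K^*\A^{*2}\widehat\OO^{\,*}$.

Let $K(\sqrt a)$ be the corresponding extension. It is unramified at all finite places, whence $a\in\Sel(K)$.
It is complex exactly at the places in the support of $s$, whence $\sgn(a)=s$.
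\end{pf}

\begin{prop}\label{fields}
Let $m$ be a power of $2$ and let $b\in\{0,1\}$. There are a totally real field $E$ of degree $2m$, an extension $F/E$ of degree $1+b$, and
an archimedean place $v_0$ of $F$ with the following properties.

\noindent
$(1)$ The place $v_0$ is real if $b=0$ and complex if $b=1$. The other archimedean places are real and form a nonempty set $\Omega$.

\noindent
$(2)$ We have $D_F\le Q^m$ for an absolute constant $Q$, and $[F_\p:\Q_2]\le4$ for every $\p\mid2$.

\noindent
$(3)$ Let $Y$ be the group of characters of $\A^*/F^*\A^{*2}\widehat\OO^{\,*}$. The homomorphism
\[
Y\longrightarrow\{\pm1\}^\Omega,\qquad\chi\longmapsto(\chi(c_v))_{v\in\Omega},
\]
has rank at least $m/2$.
\end{prop}

\begin{pf}
Take $K$ from Lemma~\ref{tower} and put $E=K(\sqrt3)$. This field has degree $2m$ because $2$ is unramified in $K$, and
$D_E\le12^mD_K^2$. If $b=0$, let $F=E$ and let $v_0$ be any real place.

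If $b=1$ we use a Pisot number, as in~\cite{blu}. Fix a real place $u$ of $E$. By Minkowski's theorem there is a nonzero integer
$\theta\in E$ with $|\theta|_u\le D_E^{1/2}$ and $|\theta|_w<1$ at the other real places $w$. Its norm is a nonzero rational integer, so
$|\theta|_u>1$, and after a change of sign we have $\theta>1$ at $u$. Then $1-\theta$ is negative at $u$ only, and its norm has absolute
value at most $2^{2m}D_E^{1/2}$. The field $F=E(\sqrt{1-\theta})$ has exactly one complex place $v_0$, and
$D_F\le8^{2m}D_E^{5/2}$. This proves (1) and (2) in both cases.

Let $a\in\Sel(K)$. We claim that $E(\sqrt a)/E$ is unramified at all finite places. At the odd primes this holds because $a$ has even valuation.
At a prime above $2$ the completion of $K$ is $\Q_2$, and there $a$ is a square times a unit $\eta$. One of $\eta$ and $3\eta$ is
congruent to $1$ modulo $4$, and its square root generates an unramified extension of $\Q_2$. So
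$\Q_2(\sqrt3,\sqrt\eta)/\Q_2(\sqrt3)$ is unramified, which proves the claim.

Consequently $F(\sqrt a)/F$ defines a character $\chi_a\in Y$, and $\chi_a(c_v)$ is the sign of $a$ at $v$. Every real place of $K$
has two extensions to $E$, and so lies below some place of $\Omega$. Now (3) follows from Lemma~\ref{signs}.
\end{pf}

\subsection{Construction of the families}

\begin{thm}\label{main}
Let $G$ have type $A_1$, $B_r$, $C_r$ or $E_7$. There is a constant $c>0$ such that, for all sufficiently large $V$, there are
$M\ge V^c$ chains of cocompact arithmetic lattices
\[
\Delta_i\subset\Lambda_i\subset\Gamma_i\subset G\qquad(1\le i\le M)
\]
with the following properties.

\noindent
$(1)$ The $\Delta_i$ are pairwise representation equivalent. So are the $\Lambda_i$, and so are the $\Gamma_i$.

\noindent
$(2)$ Each $\Delta_i$ is torsion-free, and $\vol(\Delta_i\backslash X)\le V$.

\noindent
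$(3)$ We have $\Lambda_i=\Gamma^1(U_i)$ and $\Gamma_i=\Gamma(U_i)$ for standard subgroups $U_i$ of a single group $\bG(\A_f)$.
Each $\Gamma_i$ is a maximal lattice of $G$.

\noindent
$(4)$ For $i\ne j$, the manifolds $\Delta_i\backslash X$ and $\Delta_j\backslash X$ do not cover a common orbifold.

\noindent
In particular $I_G(V)\ge V^c$.
\end{thm}

\begin{pf}
Let $m$ be a large power of $2$. Apply Proposition~\ref{fields}, with $b=1$ if $G$ is complex and $b=0$ otherwise.
Fix a prime of $E$ above $2$, let $\Sigma$ be the set of the one or two primes of $F$ above it, and choose $\rr\in\Sigma$.
Let $\bG$ be given by Proposition~\ref{form}, and let $U=\prod U_\p$ be standard, with vertices $x_\p$.

Let $U'$ be obtained from $U$ by replacing $U_\rr$ with a torsion-free open subgroup. Since $[F_\rr:\Q_2]\le4$, there are only finitely
many possibilities for the group $U_\rr$ up to isomorphism. We may therefore assume that $[U:U']$ is bounded in terms of $G$.
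For $y\in\bG(\A_f)$ such that the class of $\delta(y)$ lies in $C_0(U')$, put
\[
\Delta_y=\Gamma^1(yU'y^{-1}),\qquad\Lambda_y=\Gamma^1(yUy^{-1}),\qquad\Gamma_y=\Gamma(yUy^{-1}).
\]
The chains of the theorem will be chosen among these.

\medskip\noindent
{\it Properties $(1)$ and $(2)$.} The projection $C(U')\to C(U)$ maps $C_0(U')$ into $C_0(U)$. So (1) follows from
Theorem~\ref{criterion}, applied to $U'$ and to $U$. The group $\Delta_y$ embeds in a conjugate of $U'_\rr$ and is therefore torsion-free.
By Proposition~\ref{volume} and Proposition~\ref{fields}(2),
\begin{equation}\label{volbound}
\vol(\Delta_y\backslash X)\le R^m
\end{equation}
for a constant $R>1$ depending only on $X$.

\medskip\noindent
{\it Property $(3)$.} The group $yUy^{-1}$ is standard, with vertices $y_\p x_\p$. By Proposition~\ref{strong}(1), the closure of $\Lambda_y$ in
$\bG(F_\p)$ is the image of the stabiliser of $y_\p x_\p$ in $\tG(F_\p)$. By Proposition~\ref{building}(2), $y_\p x_\p$ is the only point of
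$\BB_\p$ fixed by $\Lambda_y$. For the same reason,
\begin{equation}\label{fixed}
y_\p x_\p\ \hbox{ is the only point of $\BB_\p$ fixed by $\Delta_y$, if $\p\ne\rr$.}
\end{equation}
Let $\Theta\subset G$ be a lattice containing $\Gamma_y$. It contains $\Lambda_y$ with finite index. Hence it lies in $\bG(F)$ by
Proposition~\ref{comm}, and it is relatively compact in each $\bG(F_\p)$. It fixes a point of each $\BB_\p$, and this point must be
$y_\p x_\p$. Thus $\Theta\subset yUy^{-1}$, and $\Theta=\Gamma_y$.

\medskip\noindent
{\it Property $(4)$.} Let $\mathcal C$ be the commensurator of $\Gamma(U)$ in the isometry group of $X$. The automorphism $\sigma$ of
Proposition~\ref{comm}, if it occurs, is the identity on the totally real field $E$, and so it preserves $\Sigma$. Therefore $\mathcal C$ acts on
\[
\BB=\prod_{\p\notin\Sigma}\BB_\p,
\]
possibly permuting the factors. Write $x=(x_\p)\in\BB$.

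Suppose that $\Delta_y\backslash X$ and $\Delta_{y'}\backslash X$ cover a common orbifold. Then there is an isometry $g$ of $X$ such that
$\Delta_y$ and $g\Delta_{y'}g^{-1}$ generate a discrete group $\Theta$. Both have finite index in $\Theta$. As $\Delta_y$ and $\Delta_{y'}$ are
commensurable with $\Gamma(U)$, we get $g\in\mathcal C$, and then $\Theta\subset\bG(F)$. By Proposition~\ref{building}(1), $\Theta$ fixes a point of $\BB$.
By (\ref{fixed}) this point equals both $yx$ and $gy'x$. So (4) will hold if we choose the elements $y$ such that the points $yx$ lie in distinct
$\mathcal C$-orbits.

\medskip\noindent
{\it The number of orbits.} Consider the quotient
\[
\overline C=\A^*\Big/\Big(F^*\A^{*2}\,\widehat\OO^{\,*}\,F_{v_0}^*\prod_{\p\in\Sigma}F_\p^*\Big)
\]
of $C(U')$. Suppose that $yx=gy'x$ with $g\in\bG(F)$. Then $y_\p^{-1}gy'_\p\in U_\p$ for all $\p\notin\Sigma$. By
Proposition~\ref{building}(3), $\delta(y^{-1}gy')$ is a unit times a square at these primes. It is a square at each $v\in\Omega$, because $\bG(F_v)$ is
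connected. Hence it is trivial in $\overline C$. Since $\delta(g)$ comes from $F^*$, the classes of $\delta(y)$ and $\delta(y')$ in $\overline C$ agree.

By Proposition~\ref{strong}(2), every element of $C_0(U')$ is of the form $\delta(y)$. So the points $yx$ meet at least $|\overline C_0|$ orbits of
$\bG(F)$, where $\overline C_0$ is the image of $C_0(U')$ in $\overline C$.

The characters of $\overline C$ are the elements of $Y$ which are trivial at $v_0$ and at the primes of $\Sigma$. As the characters in $Y$
are unramified at finite places, they form a subgroup of index at most $2^3$. On this subgroup the homomorphism of
Proposition~\ref{fields}(3) has rank at least $m/2-3$. A character is trivial on $\overline C_0$ exactly when its image in $\{\pm1\}^\Omega$ is
one of the two constant vectors. Hence $|\overline C_0|\ge2^{m/2-4}$. Since $[\mathcal C:\bG(F)]\le2$, we obtain
\begin{equation}\label{count}
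M\ge2^{m/2-5}
\end{equation}
elements $y$ whose points $yx$ lie in distinct $\mathcal C$-orbits.

Finally, given $V$, let $m$ be the largest power of $2$ with $R^m\le V$. Then $V<R^{2m}$. By (\ref{volbound}) and (\ref{count}) the theorem
holds for any $c<(\log2)/(4\log R)$.
\end{pf}

If two of the orbifolds $\Gamma_i\backslash X$ were isometric, they would be a common quotient of two of the manifolds
$\Delta_i\backslash X$. So (4) shows that they are pairwise nonisometric, and the same applies to the orbifolds $\Lambda_i\backslash X$.

\section{Vign\'eras families in dimensions two and three}

\begin{cor}\label{low}
There is a constant $c>0$ such that, for $n=2,3$, every $\epsilon>0$ and all sufficiently large $V$,
\[
V^c\le J_n(V)\le V^{2+\epsilon}.
\]
\end{cor}

\begin{pf}
The upper bound is Linowitz's Theorem~\ref{linowitz}. For the lower bound apply Theorem~\ref{main} to
$G=\mathrm{PSL}_2(\R)$ and to $G=\mathrm{PSL}_2(\mathbb C)$. Here $\bG(F)=B^*/F^*$ for a quaternion division algebra $B$ over $F$,
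and $\tG(F)$ is the group of elements of $B$ of norm one. The vertices of $\BB_\p$ are the maximal orders of $B\otimes F_\p$.
A standard subgroup is thus the adelic normaliser of a maximal order of $B$. So $\Lambda_i=\OO_i^1/\{\pm1\}$ for maximal orders
$\OO_1,\ldots,\OO_M$ of $B$. The orbifolds $\OO_i^1\backslash\HH^n$ are isospectral, pairwise nonisometric and of volume at most $V$.
\end{pf}

For surfaces, Theorem~\ref{main} and the Gauss--Bonnet formula give the following statement in terms of the genus.

\begin{cor}
There is a constant $c>0$ such that, for infinitely many $g$, there are at least $g^c$ isospectral closed hyperbolic surfaces of genus $g$,
no two of which cover a common orbifold.
\end{cor}

\end{document}
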